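\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Bp}{B_{\mathrm p}}
\newcommand{\Cp}{C_{\mathrm p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cl}{\mathrm{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{\textbf{Optimization algorithms under white noise:\\
A lossless integral quadratic constraint test}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the worst-case $H_2$-performance of linear time-invariant gradient-based
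algorithms on strongly convex functions with Lipschitz continuous gradient. The linear
matrix inequalities of Michalowsky, Scherer and Ebenbauer bound this quantity from above.
We add terms to their Zames--Falb multipliers that exploit the independence of the noise,
and we prove that the resulting test is necessary and sufficient when the dimension of the
problem is unrestricted. With memory $\ell$, its value is within $O(1/\ell)$ of the true
worst case. The same holds for martingale noise and for block separable objective
functions. For the Triple Momentum Method with convexity modulus $m$ and condition ratio
$\kappa\to\infty$, the exact level is $(2/\sqrt3+o(1))\kappa^{-1/4}/m$, whereas
Zames--Falb multipliers alone cannot certify less than $(1/6-o(1))/m$.
\end{abstract}

\section{Introduction}
A first order algorithm with constant parameters is a linear system in feedback with the
gradient of the objective function. It can therefore be analyzed with integral quadratic
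constraints (IQCs) and Zames--Falb multipliers \cite{MR97,ZF68,LRP16}. Besides the
convergence rate, the main quantity of interest is the mean square error caused by noisy
gradients, that is, the $H_2$-performance. Michalowsky, Scherer and Ebenbauer
\cite[Theorem~6]{MSE} gave linear matrix inequalities (LMIs) that bound it for every such
algorithm, and they based their design of robust algorithms on this result. Bounds for
Gradient Descent and Nesterov's Method appear in \cite{AFGO,MRJ}; those of \cite{MRJ} are
tight up to constant factors. Van Scoy and Lessard \cite{VSL} obtained general bounds from
lifted Lyapunov functions. These tests are sufficient conditions, and they leave open what
the worst case of a general algorithm is.

Exact results are available for two neighboring problems. For stability, Kharitenko and
Scherer \cite{KS} proved that the Zames--Falb test is necessary if the dimension is
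unrestricted. For a finite number of noisy iterations, the performance estimation approach
\cite{DT14,THG17} was extended in \cite{RCH}, and stochastic gradient descent with short
steps was analyzed exactly in \cite{GS26}. The work closest to ours is that of Hu and
Ouyang \cite{HO26}. They characterize the averaged data of finitely many calls to a noisy
gradient oracle by a semidefinite program of polynomial size, by conditioning on the
history up to an intermediate call. The problem of \cite{MSE} has further requirements.
The horizon is infinite, so a single function on a finite-dimensional space has to sustain
the bad behavior forever. Moreover, the noise is white: it cannot react to the past of the
algorithm, and its covariance is the identity.

The present paper solves this problem in the dimension-independent setting. Our
contributions are the following. We derive IQCs that compare a run of the algorithm with a
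second run in which some noise samples are drawn anew (Lemma~\ref{lem:iqc}). We turn them
into time-invariant LMIs and prove that these are lossless, with an error of order
$1/\ell$ for memory $\ell$ (Theorem~\ref{thm:main}). The main step is to construct, from a
solution of the dual program, a smooth objective function and a white noise process that
almost attain the bound (Proposition~\ref{prop:real}). We then determine the asymptotically
exact level of the Triple Momentum Method and show that \cite[Theorem~6]{MSE}
overestimates it by an unbounded factor (Theorem~\ref{thm:tm}). Finally, we treat
structured objective functions (Corollary~\ref{cor:struct}).

\section{Preliminaries}
\subsection{Notation}
We write $\N=\{0,1,\dots\}$, $[k]=\{0,\dots,k-1\}$, $j^+=\max(j,0)$ and $j^-=\max(-j,0)$.
The value of a signal is a matrix whose rows are vectors in a Euclidean space, usually
$\R^d$. System matrices act from the left, which is the same as replacing them by their
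Kronecker products with $I_d$. The symbols $\ip\cdot\cdot$ and $|\cdot|$ denote the
Frobenius inner product and norm. A quadratic form is applied to such signals column by
column, and the results are added. Inequalities between quadratic forms remain valid under
this extension. A matrix is \emph{Schur} if its eigenvalues lie in the open unit disk.

\subsection{The class of objective functions}
Let $L>m>0$ and $\beta=L-m$. After a translation, an $m$-strongly convex function with
$L$-Lipschitz gradient has the form $H(y)=\frac m2|y|^2+\varphi(y)$, where $\varphi$ is
convex, $\nabla\varphi$ is $\beta$-Lipschitz, $\varphi(0)=0$ and $\nabla\varphi(0)=0$. We
call such $\varphi$ \emph{admissible}. The class $\mathcal S_{m,L}$ of \cite{MSE} also
requires $H\in\mathcal C^2$. This does not affect our results, because the worst-case
functions constructed below are $\mathcal C^\infty$.

For $q=\nabla\varphi(y)$ let $f_1(y)=\beta\varphi(y)-\frac12|q|^2$ and
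$f_2(y)=\beta\ip yq-\beta\varphi(y)-\frac12|q|^2$. With $q'=\nabla\varphi(y')$, the
standard inequality $\varphi(y)\ge\varphi(y')+\ip{q'}{y-y'}+\frac1{2\beta}|q-q'|^2$, see
\cite{THG17}, reads
\begin{equation}\label{eq:interp}
\ip{\beta y-q}{q'}\le f_1(y)+f_2(y'),\qquad\text{with equality if }y=y'.
\end{equation}
Taking $y'=0$ or $y=0$ shows that $f_1,f_2\ge0$.

\subsection{Robust stability via IQCs}
Let $A\in\R^{n\times n}$ be Schur, $B\in\R^{n\times r}$ and $C\in\R^{r\times n}$. A
\emph{trajectory} is a solution of
\begin{equation}\label{eq:lin}
x_{k+1}=Ax_k+Bq_k,\qquad y_k=Cx_k,\qquad v_k=\beta y_k-q_k\qquad(k\in\N)
\end{equation}
for an arbitrary input $q$. The Zames--Falb stability test is the following condition.
\begin{enumerate}[label=(ZF)]
\item There are $\ell_0\ge1$ and $\lambda_*,\lambda_j\ge0$ such that the Hermitian part of
\[
\Big(\lambda_*+\sum_{|j|\le\ell_0}\lambda_j(1-z^j)\Big)\big(\beta C(zI-A)^{-1}B-I\big)
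\]
is negative definite for all $|z|=1$.
\end{enumerate}
If (ZF) holds and $\varphi$ is admissible, then the IQC theorem gives a constant $c$ such
that
\begin{equation}\label{eq:stab}
\sum_{k}|x_k|^2\le c|x_0|^2\quad\text{for all trajectories with }q_k=\nabla\varphi(y_k),
\end{equation}
see \cite{MR97} and \cite[Theorems~1 and~4]{MSE}.

\section{Problem formulation}
Consider an algorithm $x_{k+1}=A_0x_k+B\nabla H(Cx_k)$ whose equilibrium has been shifted
to the origin. With $A=A_0+mBC$ and a performance channel from $w$ to $z$, it becomes
\begin{equation}\label{eq:sys}
x_{k+1}=Ax_k+Bq_k+\Bp w_k,\qquad q_k=\nabla\varphi(Cx_k),\qquad z_k=\Cp x_k,\qquad x_0=0 .
\end{equation}
Here $x_k\in\R^{n\times d}$, $w_k\in\R^{s\times d}$, and $\varphi$ is defined on
$\R^{r\times d}$. The signals $y$ and $v$ are as in \eqref{eq:lin}. For the usual
algorithms with additive gradient noise, $r=s=1$, $\Bp=B$, and $d$ is the dimension of the
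optimization variable. We regard $w_k$ as a vector in $\R^{sd}$ and consider two classes of
noise.
\begin{itemize}
\item \emph{Independent noise:} the $w_k$ are independent, with mean zero and identity
covariance. They need not be identically distributed. These are the properties of white
noise used in \cite{MSE}.
\item \emph{Martingale noise:} given $w_0,\dots,w_{k-1}$, the conditional mean of $w_k$ is
zero and its conditional covariance is the identity.
\end{itemize}

\begin{definition}[Exact $H_2$-performance level]
For either class, $\gamma_\star\in[0,\infty]$ is defined by
\[
\gamma_\star^2=\sup_{d,\varphi,w}\ \limsup_{T\to\infty}\frac1{dT}\sum_{k=0}^T\E|z_k|^2 ,
\]
where $d\ge1$, $\varphi$ is admissible and $w$ belongs to the class.
\end{definition}

This is the performance measure of \cite{MSE}, normalized per coordinate. The LMIs of
\cite[Theorem~6]{MSE} do not depend on $d$ after this normalization, so they bound
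$\gamma_\star$ from above. Our goal is to compute $\gamma_\star$.

\begin{assumption}\label{ass}
The matrices $A$ and $A+\frac\beta2BC$ are Schur, and $CA^k\Bp\ne0$ for some $k$.
\end{assumption}

The first part asks for convergence on two quadratic functions. If the second part fails,
then the noise never reaches the gradient and the problem is linear.

\section{IQCs for noisy algorithms}
Zames--Falb IQCs come from applying \eqref{eq:interp} to two iterates of the same run.
Since all runs share the objective function, the inequality may also be applied to iterates
of different runs. We use this in three steps:
\begin{enumerate}[label=(S\arabic*)]
\item split the noisy solution into orthogonal components that solve \eqref{eq:lin};
\item derive quadratic constraints on these components;
\item express the resulting performance bound by matrix inequalities.
\end{enumerate}

\subsection{Decomposition of the solution}
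Fix $T$ and set $w_k=0$ for $k\ge T$. This does not change $z_0,\dots,z_T$. Under (ZF),
\eqref{eq:stab} gives $\sum_k\E|x_k|^2<\infty$.

For independent noise, every square integrable function $X$ of $w_0,\dots,w_{T-1}$ has a
Hoeffding decomposition \cite{ES81}: there are mutually orthogonal projections
$X\mapsto X^S$, $S\subset[T]$, such that
\begin{equation}\label{eq:hoeff}
\E[X\mid w_i,\ i\in R]=\sum_{S\subset R}X^S\qquad\text{for all }R\subset\N .
\end{equation}
For martingale noise we put $X^\emptyset=\E X$,
$X^{\{\tau\}}=\E[X\mid w_0,\dots,w_\tau]-\E[X\mid w_0,\dots,w_{\tau-1}]$, and $X^S=0$
otherwise. These projections are again mutually orthogonal, and \eqref{eq:hoeff} holds for
all sets $R=[k]$.

Let $S\ne\emptyset$ and $\tau=\max S$. By causality, $x^S_k$ and $q^S_k$ vanish for
$k\le\tau$. Moreover, $w^S_k=w_k$ if $S=\{k\}$ and $w^S_k=0$ otherwise. Hence
$(x^S_{\tau+1+k},q^S_{\tau+1+k})_{k\in\N}$ is a random trajectory with initial state
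$\Bp w^S_\tau$. We call it the \emph{$S$-component}, and we call $\sigma(S)=\tau-S$ its
\emph{shape}. The $\emptyset$-component is $(\E x_k,\E q_k)_{k\in\N}$ and has shape
$\emptyset$.

\subsection{IQCs for the components}
For a square summable trajectory, $j\in\mathbb Z$ and finite sets $J,\sigma\subset\N$, let
\begin{equation}\label{eq:Q}
b_{j,k}=\ip{v_{k+j^+}}{q_{k+j^-}},\qquad Q_*=\sum_{k\in\N}b_{0,k},\qquad
Q^\sigma_{j,J}=Q_*-\sum_{k\in\N:\ (k+\sigma)\cap J=\emptyset}b_{j,k}.
\end{equation}

\begin{lemma}\label{lem:iqc}
Let $A$ be Schur and let (ZF) hold. Let $j\in\mathbb Z$ and let $J\subset\N$ be finite. For
martingale noise, assume that $J=[i]$ for some $i\in\N$. Then
\[
\sum_S\E\,Q_*\ge0\qquad\text{and}\qquad\sum_S\E\,Q^{\sigma(S)}_{j,J}\ge0,
\]
where each summand is evaluated on the $S$-component.
\end{lemma}

The proof is in Appendix~\ref{app:iqc}. The set $J$ lists the ages of the noise samples
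that are drawn anew in the second run. For $J=\emptyset$ we obtain the Zames--Falb IQCs. A
nonempty $J$ changes finitely many entries in the upper left corner of the Toeplitz
multiplier. The inequalities with $J=[i]$ are a time-invariant counterpart of the
conditioning used in \cite{HO26}; the other sets $J$ use independence.

\subsection{Multiplier parametrization}
Fix a memory $\ell\ge1$. For independent noise let
\[
\mathcal I_\ell=\{(j,J):|j|\le\ell,\ J\subset[\ell-|j|]\},\qquad
\Sigma_\ell=\{\sigma\subset[\ell]:0\in\sigma\}.
\]
For martingale noise keep only the pairs with $J=[i]$, and let $\Sigma_\ell=\{\{0\}\}$.

A \emph{window} $\xi=(x_0,q_0,\dots,q_\ell)$ determines $x_k,y_k,v_k$ for $k\le\ell$ by
\eqref{eq:lin}. As in the lifting of \cite{VSL}, we regard
$\xi^-=(x_0,q_0,\dots,q_{\ell-1})$ as a state with successor
$\xi^+=(x_1,q_1,\dots,q_\ell)$. The unknowns are a quadratic form $V$ on these states, a
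symmetric matrix $Z\in\R^{s\times s}$, and numbers $\lambda_*\ge0$ and $\lambda_{j,J}\ge0$,
$(j,J)\in\mathcal I_\ell$. We require the dissipation inequality
\begin{equation}\label{eq:D}
V(\xi^+)-V(\xi^-)+|\Cp x_0|^2+\lambda_*b_{0,0}
+\sum_{(j,J)\in\mathcal I_\ell}\lambda_{j,J}(b_{0,0}-b_{j,0})\le0
\end{equation}
for all windows $\xi$. For each $\sigma\in\Sigma_\ell$ we also require
\begin{equation}\label{eq:S}
V(\xi^-)+\sum_{(j,J)\in\mathcal I_\ell}\lambda_{j,J}
\sum_{k\in\N:\ (k+\sigma)\cap J\ne\emptyset}b_{j,k}\le\ip w{Zw}
\end{equation}
for all $\xi^-=(\Bp w,q_0,\dots,q_{\ell-1})$, where $w$ is arbitrary if $\sigma=\{0\}$ and
$w=0$ otherwise. All terms in \eqref{eq:S} have $k+|j|<\ell$, so they depend only on
$\xi^-$. Both conditions are LMIs.

\begin{lemma}\label{lem:energy}
Let \eqref{eq:D} and \eqref{eq:S} hold, and consider a square summable trajectory with
$x_0=\Bp w$. If $\sigma=\{0\}$, or if $w=0$ and $\sigma\in\Sigma_\ell\cup\{\emptyset\}$,
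then
\begin{equation}\label{eq:energy}
\sum_k|\Cp x_k|^2+\lambda_*Q_*+\sum_{(j,J)\in\mathcal I_\ell}\lambda_{j,J}Q^\sigma_{j,J}
\le\ip w{Zw}.
\end{equation}
\end{lemma}

\begin{proof}
Sum \eqref{eq:D} over the windows of the trajectory that start at times $0,1,\dots$. This
bounds the left-hand side of \eqref{eq:energy} for the shape $\emptyset$ by
$V(x_0,q_0,\dots,q_{\ell-1})$. Adding \eqref{eq:S} proves the claim for
$\sigma\ne\emptyset$. If $w=0$, extend the trajectory by zero to negative times. For the
windows starting at $-\ell,\dots,-1$, only the two terms with $V$ remain in \eqref{eq:D}.
Hence $V(0,q_0,\dots,q_{\ell-1})\le V(0)=0$, which proves the claim for $\sigma=\emptyset$.
\end{proof}

\section{Robust optimization algorithms}
\subsection{Performance analysis}
Let $\gamma_\ell^2$ be the infimum of $\tr Z$ subject to \eqref{eq:D} and \eqref{eq:S}. A
solution for memory $\ell$ is also one for memory $\ell+1$, so $\gamma_\ell$ is
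nonincreasing. Our main result is proved in Appendices~\ref{app:dual}--\ref{app:main}.

\begin{theorem}[Lossless $H_2$-performance test]\label{thm:main}
Let Assumption~\ref{ass} hold and consider either class of noise.
\begin{enumerate}[label=(\alph*)]
\item If (ZF) holds, then $\gamma_\star\le\gamma_\ell$ for all $\ell$, and there is a
constant $c$ such that
\[
\gamma_\ell^2-\frac c\ell\ \le\ \gamma_\star^2\ \le\ \gamma_\ell^2<\infty
\qquad\text{for all }\ell\ge\ell_0 .
\]
In particular, $\gamma>\gamma_\star$ if and only if \eqref{eq:D} and \eqref{eq:S} have a
solution with $\tr Z<\gamma^2$ for some $\ell$.
\item If (ZF) fails and $\Cp=C$, then $\gamma_\star=\infty$ and the LMIs are infeasible for
all $\ell$.
\end{enumerate}
\end{theorem}

Condition (ZF) is implied by the LMIs of \cite[Theorem~6]{MSE}, so part (a) applies
whenever that theorem does and the noise reaches the gradient. Inequality \eqref{eq:D} is
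a Zames--Falb dissipation inequality of the kind used there. The difference is that
\eqref{eq:S} replaces the trace condition and the positive definiteness of the storage
function. For martingale noise the test consists of two LMIs of size $O(n+s+r\ell)$ with
$O(\ell^2)$ multiplier coefficients. For independent noise there are $2^{\ell-1}+1$ LMIs of
this size and $O(2^\ell)$ coefficients.

\begin{remark}
Let $s=1$. Lemma~\ref{lem:energy} with $q=0$ gives $Z\ge0$, so the proof of the upper bound
needs only $\E|w_k|^2\le d$ in place of the identity covariance. A nonzero initial state
adds to the bound for the $\emptyset$-component a term
$V(x_0,\E q_0,\dots,\E q_{\ell-1})$, which disappears in the time average. For independent
noise and under (ZF), $\gamma_\star$ is therefore also the supremum over $d$ of the
sensitivity defined in \cite{VSL}.
\end{remark}

\subsection{The Triple Momentum Method}
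Let $\kappa=L/m$ and $\rho=1-\kappa^{-1/2}$. The Triple Momentum Method \cite{VFL} is
given by
\[
A_0=\begin{bmatrix}1+\nu_2&-\nu_2\\1&0\end{bmatrix},\qquad
B=\begin{bmatrix}-\nu_1\\0\end{bmatrix},\qquad
C=\begin{bmatrix}1+\nu_3&-\nu_3\end{bmatrix},
\]
where $\nu_1=(1+\rho)/L$, $\nu_2=\rho^2/(2-\rho)$ and $\nu_3=\nu_2/(1+\rho)$. We take
$\Bp=B$, and either $\Cp=C$ or, as in the numerical study of \cite{MSE}, $\Cp=[1\ \ 0]$.

\begin{theorem}\label{thm:tm}
Let $\kappa\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item For both classes of noise,
$\displaystyle\gamma_\star^2=\frac{4/3+o(1)}{m^2\sqrt\kappa}$.
\item Every level $\gamma$ certified by \cite[Theorem~6]{MSE} satisfies
$\gamma\ge(1/6-o(1))/m$, uniformly in the lengths of the causal and anticausal parts of the
multiplier. The same holds for \eqref{eq:D} and \eqref{eq:S} if only $J=\emptyset$ is used.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:tm}. The earlier test thus loses a factor of order at
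least $\kappa^{1/4}$. This is consistent with the bounds computed in \cite{MSE}, which
decrease only from about $0.35$ at $\kappa=50$ to about $0.29$ at $\kappa=1000$.

\section{Structure exploiting algorithms}
Suppose first that $\nabla H(y)=H_1y+T_0^\top\nabla H_2(T_0y)$ with known matrices
$H_1,T_0$ and an unknown $H_2\in\mathcal S_{m_2,L_2}$, as considered in \cite{MSE}. An
algorithm with matrices $A_0,B_0,C_0$ then leads to \eqref{eq:sys} with
\[
A=A_0+B_0(H_1+m_2T_0^\top T_0)C_0,\qquad B=B_0T_0^\top,\qquad C=T_0C_0,\qquad
\beta=L_2-m_2,
\]
and Theorem~\ref{thm:main} applies directly.

Next, partition the $r$ rows of $y$ into groups $y^{(1)},\dots,y^{(p)}$, and restrict the
supremum in $\gamma_\star$ to functions $\varphi(y)=\sum_a\varphi_a(y^{(a)})$ with
admissible $\varphi_a$. In (ZF), \eqref{eq:D} and \eqref{eq:S}, give each group its own
coefficients $\lambda$, which multiply the inner products over the rows of that group.

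\begin{corollary}\label{cor:struct}
Let Assumption~\ref{ass} hold, and suppose that for each group the corresponding rows of
$C(A+\frac\beta2BC)^k\Bp$ are not all zero for some $k$. Then
Theorem~\ref{thm:main}(a) holds for the block separable class.
\end{corollary}

The proof is at the end of Appendix~\ref{app:main}.

\section{Conclusions and Outlook}
We have shown that the dimension-independent $H_2$-performance level of a time-invariant
first order algorithm is the limit of a sequence of semidefinite programs. Zames--Falb
multipliers alone can be arbitrarily conservative, and corrections in a finite corner of
the multiplier close the gap.

Some questions are not answered here. Our worst-case examples have large dimension, and
their noise distribution varies periodically in time. For a fixed dimension, or for
identically distributed or Gaussian noise, we obtain only upper bounds. We do not know
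whether the rate $1/\ell$ can be improved. The design problem, in which the matrices of the
algorithm are unknown as well, remains nonconvex in this formulation.

\appendix
\section{Appendix}
\subsection{Some standard results}
\begin{enumerate}[label=(R\arabic*)]
\item \emph{KYP lemma} \cite{Ran}. Let $\mathsf A$ be Schur and let $f(\chi,u)$ be a
quadratic form. There is a quadratic form $V$ for which
$V(\mathsf A\chi+\mathsf Bu)-V(\chi)+f(\chi,u)$ is negative definite if and only if the
Hermitian extension of $f$ is negative at $((zI-\mathsf A)^{-1}\mathsf Bu,u)$ for all
$|z|=1$ and $u\ne0$.
\item \emph{Duality} \cite{VB}. If a semidefinite minimization problem is strictly feasible
and bounded below, then its dual has the same value, and the dual value is attained.
\item \emph{Gaussian concentration} \cite{Ver}. Let $g,g'$ be independent standard Gaussian
vectors in $\R^d$ and let $\varepsilon\in(0,1)$. The events
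$\big||g|^2-d\big|>\varepsilon d$ and $|\ip g{g'}|>\varepsilon d$ each have probability at
most $2e^{-c\varepsilon^2d}$, with an absolute constant $c>0$. For $N\ge p$, the singular
values of an $N\times p$ standard Gaussian matrix are within $\sqrt p+t$ of $\sqrt N$ with
probability at least $1-2e^{-t^2/2}$.
\end{enumerate}

\subsection{Proofs}
\subsubsection{Proof of Lemma~\ref{lem:iqc}}\label{app:iqc}
By orthogonality and the equality case of \eqref{eq:interp},
\begin{equation}\label{eq:total}
\sum_S\E\,Q_*=\sum_k\E\ip{v_k}{q_k}=\sum_k\E f_1(y_k)+\sum_k\E f_2(y_k)\ge0 .
\end{equation}
For $k\in\N$ let $R_k=[k]\setminus(k-1-J)$. In the martingale case this is an initial
segment of $\N$, so \eqref{eq:hoeff} applies in both cases. Condition on
$(w_i)_{i\in R_k}$ and integrate \eqref{eq:interp} with respect to the product of the
conditional laws of $y_{k+j^+}$ and $y_{k+j^-}$. The left-hand side becomes the inner
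product of the conditional expectations of $v_{k+j^+}$ and $q_{k+j^-}$. Taking expectations
gives
\[
\sum_{S\subset R_k}\E\ip{v^S_{k+j^+}}{q^S_{k+j^-}}\le\E f_1(y_{k+j^+})+\E f_2(y_{k+j^-}).
\]
Sum over $k$. Since $f_1,f_2\ge0$, the sum on the right is at most \eqref{eq:total}. For
$S\ne\emptyset$, the inclusion $S\subset R_k$ holds if and only if $k'=k-1-\max S$ is
nonnegative and $(k'+\sigma(S))\cap J=\emptyset$. For $S=\emptyset$ it always holds. Hence
the sum on the left equals $\sum_S\E(Q_*-Q^{\sigma(S)}_{j,J})$, and the claim follows.
\qed

\subsubsection{The dual program}\label{app:dual}
Assign positive semidefinite Lagrange multipliers to \eqref{eq:D} and \eqref{eq:S}, and
write them as Gram matrices. This gives a window $\bar\xi$ and, for each
$\sigma\in\Sigma_\ell$, a state $\xi^\sigma=(\Bp w^\sigma,q^\sigma_0,\dots,
q^\sigma_{\ell-1})$, where $w^\sigma=0$ for $\sigma\ne\{0\}$. Their rows lie in Euclidean
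spaces $\bar F$ and $F^\sigma$. The Lagrangian is bounded below in $Z$, $V$ and
$\lambda\ge0$ if and only if $w^{\{0\}}$ has orthonormal rows and
\begin{gather}
f(\bar\xi^-)=f(\bar\xi^+)+\sum_\sigma f(\xi^\sigma)\quad\text{for every quadratic form }f,
\label{eq:d1}\\
\pi:=b_{0,0}(\bar\xi)\ge0,\qquad
b_{j,0}(\bar\xi)-\sum_\sigma\ \sum_{k:\,(k+\sigma)\cap J\ne\emptyset}b_{j,k}(\xi^\sigma)
\le\pi\quad\text{for }(j,J)\in\mathcal I_\ell .\label{eq:d2}
\end{gather}
We call such data a \emph{dual point}. Its \emph{value} is $\Gamma=|\Cp\bar x_0|^2$, which
is the dual objective, and its \emph{energy} is $|\bar x_0|^2+|\bar q_0|^2$.

\begin{proposition}\label{prop:real}
Let Assumption~\ref{ass} hold and let $K>0$. There is a constant $c$ such that, for every
$\ell$, every dual point with energy at most $K$ satisfies
$\Gamma\le\gamma_\star^2+c/\ell$.
\end{proposition}

\subsubsection{Proof of Proposition~\ref{prop:real}}
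We first turn the dual point into a tree of runs of length $\ell$. We then start a small
copy of this tree at almost every time, so that the defects at the two ends of the tree
have relative size $1/\ell$. A weak clock signal absorbs these defects. Finally we embed
the construction in $\R^d$ and interpolate. Building a function from a dual Gram matrix
follows \cite{THG17,KS}. Smoothing it without changing the gradients along the run follows
\cite{GTD}, and the embedding is that of \cite{JL}.

The letter $c$ denotes constants that depend only on $K$, $\beta$ and the system matrices.
Fix $\alpha\in(0,1)$ larger than the spectral radii of $A$ and $A+\frac\beta2BC$, and put
\[
a_i=\tfrac\beta2\,C\big(A+\tfrac\beta2BC\big)^i\Bp .
\]
Let $i_0$ be the first index with $CA^{i_0}\Bp\ne0$. It is also the first index with
$a_{i_0}\ne0$. Since $\Gamma\le c$, we may assume that $\ell$ exceeds any given constant.
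In particular, $\ell>i_0$.

\paragraph{Step 1: A tree.}
Let $N\ge2$ and let $\iota\in[N]^\ell$ be a sequence of labels. For $\tau\in[\ell]$ and
$\sigma\in\Sigma_\ell$ define the \emph{tag}
\[
\big(\tau,\sigma,(\iota_{\tau-i})_{i\in\sigma,\,i\le\tau}\big)\ \text{ for independent
noise},\qquad
\big(\tau,\sigma,(\iota_0,\dots,\iota_\tau)\big)\ \text{ for martingale noise}.
\]
Let $F_0$ be the orthogonal sum of $\bar F$ and one copy of $F^\sigma$ for each tag. Write
$[\,\cdot\,]_{\tau,\sigma,\iota}$ for the isometry onto the copy with the above tag. For
$t\le\ell$ set
\[
x_t(\iota)=\bar x_t+\sum_{\tau<t}\sum_\sigma[x^\sigma_{t-1-\tau}]_{\tau,\sigma,\iota},
\]
define $q_t,y_t,v_t$ in the same way, and put $w_t(\iota)=[w^{\{0\}}]_{t,\{0\},\iota}$ for
$t<\ell$. Then $x_{t+1}=Ax_t+Bq_t+\Bp w_t$, and $x_t,q_t$ depend only on
$\iota_0,\dots,\iota_{t-1}$.

Apply \eqref{eq:d1} to $f=b_{j,k}$ for $k<t$ and add. This gives
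\begin{equation}\label{eq:tele}
b_{j,0}(\bar\xi)=b_{j,t}(\bar\xi)+\sum_\sigma\sum_{k<t}b_{j,k}(\xi^\sigma)
\qquad(t+|j|\le\ell).
\end{equation}
The same argument gives $|\Cp x_t(\iota)|^2=\Gamma$ and
$|x_t(\iota)|^2+|q_t(\iota)|^2\le K$ for $t\le\ell$.

Take $t,t'\in[\ell]$ and two label sequences $\iota,\iota'$. Let $j=t-t'$,
$t_0=\min(t,t')$ and $J=\{i\in[t_0]:\iota_{t_0-1-i}\ne\iota'_{t_0-1-i}\}$. For martingale
noise, replace $J$ by the smallest set $[i]$ that contains it. Then
$(j,J)\in\mathcal I_\ell$. For $k<t_0$, the tags of $\iota$ and $\iota'$ at
$\tau=t_0-1-k$ agree if and only if $(k+\sigma)\cap J=\emptyset$. By \eqref{eq:tele} and
\eqref{eq:d2},
\begin{equation}\label{eq:tree}
\ip{v_t(\iota)}{q_{t'}(\iota')}
=b_{j,0}(\bar\xi)-\sum_\sigma\ \sum_{k:\,(k+\sigma)\cap J\ne\emptyset}b_{j,k}(\xi^\sigma)
\le\pi=\ip{v_t(\iota)}{q_t(\iota)} .
\end{equation}

\paragraph{Step 2: Zero initial state and strict inequalities.}
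For small $\eta>0$ and $t\in[\ell]$ let
\[
\tilde q_t=(1-\eta^{\ell-t})\,q_t+\eta^{\ell-t}\,\tfrac\beta2\,y_t .
\]
Put $\tilde q_t=0$ and $w_t=0$ for $t\notin[\ell]$. Let $\tilde x,\tilde y,\tilde v$ be the
response of the linear system to the inputs $\tilde q,w$ from $\tilde x_0=0$. We call these
signals a \emph{block}. For fixed $\ell$ and $t\le\ell$ we have
$\tilde x_t=x_t-A^t\bar x_0+O(\eta^{\ell-t+1})$, uniformly in $\iota$ and $N$.

Inner products between signals for $\iota$ and signals for $\iota'$ depend only on the set
of positions where $\iota$ and $\iota'$ differ. If $\Delta$ denotes the value for $\iota$
minus the value for $\iota'$, this symmetry gives
\[
\ip{\tilde v_t(\iota)}{\Delta\tilde q_t}=\tfrac12\ip{\Delta\tilde v_t}{\Delta\tilde q_t},
\]
and likewise without tildes. Thus \eqref{eq:tree} implies
$\ip{\beta\Delta y_t-\Delta q_t}{\Delta q_t}\ge0$. If $\Delta y_t=0$, then $\Delta q_t=0$
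and hence $\Delta\tilde q_t=0$. If $\Delta y_t\ne0$, we use the concavity of
$p\mapsto\ip{\beta\Delta y_t-p}p$ and the fact that $A^t\bar x_0$ does not depend on the
labels. They yield
\[
\ip{\Delta\tilde v_t}{\Delta\tilde q_t}\ge\eta^{\ell-t}\tfrac{\beta^2}4|\Delta y_t|^2
-O(\eta^{\ell-t+1}),
\]
which is positive for small $\eta$. There are finitely many times and sets of positions.
We can therefore fix $\eta>0$ and $\mu_0>0$, independent of $N$, such that
\begin{equation}\label{eq:strict}
\ip{\tilde v_t(\iota)}{\tilde q_t(\iota)-\tilde q_t(\iota')}\ge\mu_0
\qquad\text{whenever }\tilde q_t(\iota)\ne\tilde q_t(\iota').
\end{equation}
We take $\eta$ so small that also $|\tilde q_t-q_t|\le1/\ell$ for $t<\ell$ and
$|\tilde x_t-x_t+A^t\bar x_0|\le1/\ell$ for $t\le\ell$. Then all signals of the block are
bounded by $c$, and $|\tilde x_t|\le c\alpha^{t-\ell}$ for $t\ge\ell$. By \eqref{eq:tree}
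and $\pi\ge0$, for $t\in[\ell]$ and all $t'\in\mathbb Z$,
\begin{equation}\label{eq:block}
\ip{\tilde v_t(\iota)}{\tilde q_t(\iota)-\tilde q_{t'}(\iota')}\ge-\delta_t,\qquad
|\Cp\tilde x_t(\iota)|^2\ge\Gamma-\delta_t,
\end{equation}
where $\delta_t=c(\alpha^t+1/\ell)$. Note that $\sum_{t<\ell}\delta_t\le c$.

\paragraph{Step 3: An infinite run.}
Let $\iota_0,\iota_1,\dots$ be independent and uniform on $[N]$. Let
$\theta\in(0,\frac12]$ and an integer $P>4\ell$ be parameters. At each time $b\in\N$ with
$\ell\le(b\bmod P)\le P-2\ell$, start a block with the labels
$\iota_b,\dots,\iota_{b+\ell-1}$, multiplied by $\sqrt{(1-\theta)/\ell}$. It lives in a
copy of $F_0$ that depends only on $b\bmod P$, and these copies are mutually orthogonal.
The block is \emph{active} at time $k$ if its age $k-b$ lies in $[\ell]$. The number
$n_k\le\ell$ of active blocks is $P$-periodic. Put
$\theta_k=1-(1-\theta)n_k/\ell\in[\theta,1]$.

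The remaining noise power drives the clock. For $\tau\in\mathbb Z/P\mathbb Z$ and
$i\in[N]$ let $e(\tau,i)$ have $s$ rows. All these rows are orthonormal and orthogonal to
the copies of $F_0$. The inputs of the clock are
\[
w^\cl_k=\sqrt{\theta_k}\,e(k,\iota_k),\qquad
q^\cl_k=\sum_{i<\min(k,\ell)}a_i\,w^\cl_{k-1-i}.
\]
Thus the response to each noise sample follows the feedback $q=\frac\beta2y$ for $\ell$
steps and then decays freely. Under this feedback $v=q$. Hence $v^\cl_k-q^\cl_k$ is a sum
of terms $R_iw^\cl_{k-1-i}$ with $i\ge\ell$ and matrices $R_i$ of norm at most
$c\alpha^i$.

Let $w,q,x,v$ be the sums of the signals of the clock and of all blocks. Their rows lie in
a space $F$ whose dimension is polynomial in $N$, and $x_{k+1}=Ax_k+Bq_k+\Bp w_k$ with
$x_0=0$. A \emph{node} $u$ consists of a time $k$ and labels $\iota_0,\dots,\iota_{k-1}$.
It determines $q(u)$, $x(u)$ and $v(u)$. Put
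\[
h(u)=\tfrac12|q^\cl(u)|^2,\qquad D(u,u')=\ip{v(u)}{q(u)-q(u')}-h(u)+h(u').
\]
We claim that, for $\theta=c_1/\ell$ with a suitable constant $c_1$ and for all large $P$,
there is $\mu>0$ independent of $N$ such that
\begin{equation}\label{eq:margin}
D(u,u')\ge\mu\qquad\text{whenever }q(u)\ne q(u').
\end{equation}
Let $k,k'$ be the times of $u,u'$ and let $\Delta q^\cl=q^\cl(u)-q^\cl(u')$. The quantity
$D$ is the sum of the contributions of the copies of $F_0$ and the contribution
\[
\tfrac12|\Delta q^\cl|^2+\ip{v^\cl(u)-q^\cl(u)}{\Delta q^\cl}
\]
of the clock.

\emph{Suppose that $k\not\equiv k'\pmod P$.} By \eqref{eq:block}, a block of $u$ that is
active with age $t$ contributes at least $-\delta_t/\ell$. A finished block of age
$t\ge\ell$ contributes at least $-c\alpha^{t-\ell}/\ell$. The ages are distinct, so all
blocks together contribute at least $-c/\ell$.

If $k,k'\le i_0$, then $q(u)=q(u')=0$ and there is nothing to prove. Otherwise
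$|\Delta q^\cl|^2\ge\theta|a_{i_0}|^2$. This is clear if only one of the two times exceeds
$i_0$. If both do, assume by symmetry that $(k-k')\bmod P\in[1,P/2]$. The sum $q^\cl(u)$
contains the term $a_{i_0}w^\cl_{k-1-i_0}$. A term of $q^\cl(u')$ with the same time
modulo $P$ would have index $i\equiv i_0-(k-k')$. Then either $i<i_0$ and $a_i=0$, or
$i\ge P/2>\ell$ and the term is absent. Consequently,
\[
D(u,u')\ge\tfrac12\theta|a_{i_0}|^2-c\alpha^\ell-c/\ell ,
\]
with $c$ independent of $\theta$ and $P$. We fix $c_1$ such that the right-hand side is at
least $1/\ell$.

\emph{Suppose that $k\equiv k'\pmod P$.} The same copies of $F_0$ carry active blocks at
both nodes, with the same ages. The difference $q(u)-q(u')$ lies in these copies and in
the span of the $e(k-1-i,\cdot)$, $i<\ell$. Finished blocks and terms $R_iw^\cl$ in these
subspaces have age at least $P$, so they change $D$ by at most $c\alpha^{P-\ell}$. By
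\eqref{eq:strict}, each active block on which $q(u)$ and $q(u')$ differ contributes at
least $\mu_0/(2\ell)$, and the other active blocks contribute zero. If $\Delta q^\cl\ne0$,
then $|\Delta q^\cl|^2\ge\theta\min\{|a_i|^2:i<\ell,\ a_i\ne0\}$. These positive bounds do
not depend on $P$ or $N$. This proves \eqref{eq:margin} for all large $P$.

A fraction of at least $1-4\ell/P$ of all times has $n_k=\ell$. At these times,
\eqref{eq:block} gives, for all labels and large $P$,
\begin{equation}\label{eq:perf}
|\Cp x(u)|^2\ge\frac{1-\theta}\ell\sum_{t<\ell}(\Gamma-\delta_t)-c\alpha^{P-\ell}
\ge\Gamma-\frac c\ell .
\end{equation}

\paragraph{Step 4: White noise and the objective function.}
Fix $\ell$ and $P$. From now on, constants in $O(\cdot)$ may depend on them, but not on
$N$, $d$ or the node. Let $\varepsilon>0$ be small and let $N=d^2$. Choose an orthonormal
basis of $F$ that consists of the rows of the $e(\tau,i)$ and of bases of the copies of
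$\bar F$ and $F^\sigma$. Let $\Phi:F\to\R^d$ be the linear map that sends the basis
vectors to independent standard Gaussian vectors. We apply it to signals row by row.

Given a node at time $k$, there are $N$ possible values of $w_k$, one for each $\iota_k$.
Their $sN$ rows are orthonormal, because different labels give different tags and
$\theta_k+(1-\theta)n_k/\ell=1$. Their images under $\Phi$ are therefore $N$ independent
standard Gaussian vectors in $\R^{sd}$. Let $\bar g$ and $\Omega$ be the mean and the
covariance of the uniform distribution on these $N$ vectors. At most $PN^\ell$ such
families occur, and $\dim F$ is polynomial in $d$. By (R3) and a union bound, for large $d$
we can fix $\Phi$ such that
\begin{equation}\label{eq:JL}
\big|d^{-1}\ip{\Phi e}{\Phi e'}-\ip e{e'}\big|\le\varepsilon
\quad\text{for all basis vectors }e,e',
\end{equation}
and such that $|\bar g|\le\varepsilon$ and $\|\Omega-I\|\le\varepsilon$ in operator norm
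for every family.

The inputs $w_k$ and $q_k$ have $O(1)$ nonzero coordinates, each of size $O(1)$. Since $A$
is Schur, the absolute values of the coordinates of $x(u)$ have sum $O(1)$. By
\eqref{eq:JL}, the map $d^{-1/2}\Phi$ thus preserves all inner products between rows of
our signals up to $O(\varepsilon)$.

Define the noise $\hat w_k=\Omega^{-1/2}(\Phi w_k-\bar g)$. Given the past labels, it has
mean zero and identity covariance, so it is martingale noise. In the independent case,
$w_k$, $\bar g$ and $\Omega$ do not depend on the past labels, so the $\hat w_k$ are
independent. Moreover $|\hat w_k-\Phi w_k|=O(\varepsilon\sqrt d)$. Let
$\hat x,\hat y,\hat v$ be the response of the linear system to $\hat w$ and
$\hat q=\Phi q$ from the zero state. Then
$|\hat x(u)-\Phi x(u)|=O(\varepsilon\sqrt d)$. For small $\varepsilon$, \eqref{eq:margin}
gives
\begin{equation}\label{eq:margin2}
\ip{\hat v(u)}{\hat q(u)}-d\,h(u)\ \ge\ \ip{\hat v(u)}{\hat q(u')}-d\,h(u')+\tfrac12d\mu
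\qquad\text{whenever }q(u)\ne q(u').
\end{equation}

The pairs $(q(u),h(u))$ take finitely many values. On $\R^{r\times d}$ define
\[
\psi(v)=\max_u\big(\ip v{\hat q(u)}-d\,h(u)\big),\qquad
\varphi_0(y)=\frac1\beta\min_v\Big(\psi(v)+\frac12|\beta y-v|^2\Big).
\]
The function $\varphi_0$ is a rescaled Moreau envelope. It is convex, its gradient is
$\beta$-Lipschitz, and $\nabla\varphi_0(y)=p$ if and only if
$p\in\partial\psi(\beta y-p)$. By \eqref{eq:margin2}, $\psi$ is affine with slope
$\hat q(u)$ on a ball around $\hat v(u)$ whose radius does not depend on $u$. Hence
$\nabla\varphi_0=\hat q(u)$ on a ball of fixed radius around $\hat y(u)$. Convolve
$\varphi_0$ with a smooth probability density supported in a smaller ball, and subtract the
value at the origin. The result $\varphi$ is $\mathcal C^\infty$ and convex, has a
$\beta$-Lipschitz gradient, and satisfies $\nabla\varphi(\hat y(u))=\hat q(u)$ at all
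nodes. The node at time $0$ gives $\nabla\varphi(0)=0$, so $\varphi$ is admissible.

Thus $\hat x$ is the solution of \eqref{eq:sys} for $\varphi$ and $\hat w$. By
\eqref{eq:perf}, $\gamma_\star^2\ge(1-4\ell/P)(\Gamma-c/\ell-O(\varepsilon))$. Let
$\varepsilon\to0$ and then $P\to\infty$. \qed

\subsubsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:struct}}
\label{app:main}
\emph{Upper bound in (a).} Let \eqref{eq:D} and \eqref{eq:S} hold. For $J\subset[\ell]$,
the form $Q^\sigma_{j,J}$ depends only on $\sigma\cap[\ell]$. Only components with
$S=\{\tau\}$ have a nonzero initial state, and their shape is $\{0\}$. So
Lemma~\ref{lem:energy} applies to every component. Take expectations, sum over $S$, and
use orthogonality and Lemma~\ref{lem:iqc}. This gives
\[
\sum_{k=0}^T\E|z_k|^2\le\sum_{\tau<T}\E\ip{w_\tau}{Zw_\tau}=dT\tr Z ,
\]
and hence $\gamma_\star\le\gamma_\ell$.

\emph{Lower bound in (a).} Let $\ell\ge\ell_0$. Use the coefficients of (ZF) as $\lambda_*$
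and $\lambda_{j,\emptyset}$, and set all others to zero. Apply (R1) to the system with
state $\xi^-$ and input $q_\ell$. Its frequency condition is (ZF), so there is $V$ for
which \eqref{eq:D} without the term $|\Cp x_0|^2$ is strict. After scaling $V$ and
$\lambda$, the inequality stays strict when $|\Cp x_0|^2+|x_0|^2+|q_0|^2$ is added. As in
the proof of Lemma~\ref{lem:energy}, $V(0,q_0,\dots,q_{\ell-1})$ is negative definite.
Hence \eqref{eq:S} is strict if $Z$ is large. A small increase of all coefficients
$\lambda$ preserves this, so the program is strictly feasible. By (R2) there is a dual
point with value $\gamma_\ell^2<\infty$.

To bound its energy, let $V_0,\lambda^0,Z_0$ be the solution just constructed for
$\ell=\ell_0$, before the increase of $\lambda$. Evaluate its inequalities on the dual
point. By \eqref{eq:d2} with $J=\emptyset$ and by \eqref{eq:d1},
\[
|\bar x_0|^2+|\bar q_0|^2\le V_0(\bar\xi^-)-V_0(\bar\xi^+)=\sum_\sigma V_0(\xi^\sigma)
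\le\tr Z_0 .
\]
This bound does not depend on $\ell$. Proposition~\ref{prop:real} now gives
$\gamma_\ell^2\le\gamma_\star^2+c/\ell$.

\emph{Part (b).} Fix $\ell$. Consider the left-hand sides of \eqref{eq:D} without the term
$|\Cp x_0|^2$, for all $V$ and $\lambda\ge0$. They form a convex cone which, by (R1),
contains no negative definite form. Separation yields a window $\xi\ne0$ with rows in a
Euclidean space such that $f(\xi^-)=f(\xi^+)$ for all quadratic forms $f$, $b_{0,0}\ge0$,
and $b_{0,0}\ge b_{j,0}$ for $|j|\le\ell$. In particular, $|q_k|=|q_0|$ for all $k$, and
$x_0$ and $x_1=Ax_0+Bq_0$ have the same length in a quadratic norm in which $A$ is a strict
contraction. Thus $|x_0|\le c|q_0|$ and $q_0\ne0$. From $b_{0,0}\ge0$ we get
$|q_0|\le\beta|Cx_0|$. Scale $\xi$ such that $|q_0|=\beta R$ for a given $R>0$.

One dual point is given by $\bar q=0$, $q^\sigma=0$ and
$\bar x_0\bar x_0^\top=\sum_kA^k\Bp\Bp^\top(A^\top)^k$. Adding $\xi$ to its window in an
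orthogonal space gives a dual point with value at least $R^2$, whose energy is bounded
independently of $\ell$. Weak duality gives $\gamma_\ell\ge R$, and
Proposition~\ref{prop:real} with $\ell\to\infty$ gives $\gamma_\star\ge R$. Since $R$ is
arbitrary, (b) follows. \qed

\medskip\noindent
\emph{Proof of Corollary~\ref{cor:struct}.} Inequality \eqref{eq:interp} holds for each
$\varphi_a$. So the IQC theorem gives \eqref{eq:stab}, Lemma~\ref{lem:iqc} holds for each
group, and the upper bound follows as before. A dual point now satisfies \eqref{eq:d2} for
each group, and strict feasibility and the energy bound are obtained as above. We use the
same construction as in Proposition~\ref{prop:real}. The proofs of \eqref{eq:tree},
\eqref{eq:strict}, the first inequality in \eqref{eq:block}, and \eqref{eq:margin} apply to
each group if inner products and $h$ are restricted to its rows. Here $i_0$ is the first
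index for which these rows of $a_i$ are not all zero, and it exists by hypothesis. As there
are finitely many groups, $\eta$, $c_1$, $P$ and $\varepsilon$ can be chosen for all of
them at once. Step~4 then produces one function $\varphi_a$ for each group. \qed

\subsubsection{Proof of Theorem~\ref{thm:tm}}\label{app:tm}
Let $\varepsilon=1-\rho=\kappa^{-1/2}$, and let $\zeta=z^{-1}$ denote the delay. The
characteristic polynomials of $A$ and $A+\beta BC$ are $(z-\rho)(z-\rho^2)$ and
$z(z+\rho)$. Hence
\[
G:=1-\beta C(zI-A)^{-1}B=\frac{G_1}{G_0}=\sum_{k\ge0}g_k\zeta^k,\qquad
g_k=\frac{2\rho^k-(1+\rho)\rho^{2k}}\varepsilon,
\]
where $G_1=1+\rho\zeta$ and $G_0=(1-\rho\zeta)(1-\rho^2\zeta)$. In particular,
$g_1=\rho(2+\rho)$, $g_2=\rho^2(2+2\rho+\rho^2)$ and $G(1)=\kappa$. For $|\zeta|=1$ and
$u=1-\re\zeta$, expanding the products gives
\begin{align}
\re\big((1-\rho^3\zeta)G_1\overline{G_0}\big)
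&=(1-\rho^3)(1-\rho^2)^2+\rho^2\varepsilon^3u+2\rho^3\varepsilon u^2,\label{eq:f1}\\
\re\big((1-\zeta)G_1\overline{G_0}\big)
&=(1-\rho^2)\,u\,(1+4\rho+\rho^2-2\rho u)\le6\varepsilon|1-\zeta|^2.\label{eq:f2}
\end{align}
The first expression is positive, so (ZF) holds. By \eqref{eq:stab} and $CB\ne0$,
Assumption~\ref{ass} holds as well.

Consider a square summable trajectory with $x_0=Bw$. Let $\delta$ be the unit pulse at time
$-1$ and let $e=w\delta+q$. Then $\beta y=(1-G)e$ and $v=w\delta-Ge$. Write
$Q_j=Q^\emptyset_{j,\emptyset}$, and let inner products of sequences be summed over time.
For $t\in[0,1]$ we obtain
\begin{equation}\label{eq:id}
\ip{(1-t\zeta)Ge}e=|w|^2-t\ip w{q_0}-(1-t)Q_*-tQ_{-1}.
\end{equation}
The output for $\Cp=[1\ \ 0]$ is $y/(1+\nu_3-\nu_3\zeta)$. This filter has gain at most one
and equals one at $\zeta=1$. The arguments below therefore cover both choices of $\Cp$.

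\paragraph{Upper bound in (a).}
It suffices to treat martingale noise. Since $6u\le3\varepsilon+3u^2/\varepsilon$,
\[
|G_1-G_0|^2=(g_1-\rho^3)^2+2g_1\rho^3u\le4+o(1)+3u^2/\varepsilon .
\]
The constant term in \eqref{eq:f1} is $(12+o(1))\varepsilon^3$. Comparing coefficients
gives $|1-G|^2\le\Lambda\re((1-\rho^3\zeta)G)$ on the unit circle, with
$\Lambda=(1+o(1))/(3\varepsilon^3)$. Next, $v_0=-g_1w-q_0$, so $|g_1w+q_0|^2\ge0$ can be
written as $-\ip w{q_0}\le g_1|w|^2-b_{0,0}/g_1$. We have $Q^{\{0\}}_{0,\{0\}}=b_{0,0}$ and
$Q^\emptyset_{0,\{0\}}=0$. By Parseval's identity and \eqref{eq:id} with $t=\rho^3$, every
component, of shape $\sigma$, satisfies
\[
\frac{\beta^2}\Lambda\sum_k|y_k|^2\le(1+\rho^3g_1)|w|^2
-\frac{\rho^3}{g_1}Q^\sigma_{0,\{0\}}-(1-\rho^3)Q_*-\rho^3Q_{-1}.
\]
Take expectations, sum over the components and use Lemma~\ref{lem:iqc}. This gives
$\gamma_\star^2\le4\Lambda/\beta^2=(4/3+o(1))\varepsilon/m^2$.

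\paragraph{Lower bound in (a).}
It suffices to treat independent noise. By Theorem~\ref{thm:main}, it is enough to bound
$Z$ from below for every solution of \eqref{eq:D} and \eqref{eq:S}, uniformly in $\ell$.
The constant trajectory with $q_k=1$ has $y_k=-1/m$ and $v_k=-\kappa$. Inserting it into
\eqref{eq:D} gives
\begin{equation}\label{eq:lam}
\lambda_*\ge1/(m^2\kappa).
\end{equation}
We combine this with two further scalar trajectories.

The first has $w=1$, $q_0=-g_1$, $q_1=\rho^2(1+\rho)$ and $q_k=0$ for $k\ge2$. Then $v_0=0$
and $v_1=g_1^2-g_2-q_1=q_1$. Put $\nu=q_1^2=4+o(1)$. For $k\ge1$,
$v_k=-(g_{k+1}-g_1g_k+q_1g_{k-1})$. This is bounded uniformly in $k$ and $\kappa$, because
$g_k=O(1/\varepsilon)$, $g_{k+1}-g_k=O(1)$ and $1-g_1+q_1=O(\varepsilon)$. Hence, for all
$J$ and an absolute constant $c$,
\[
Q_*=\nu,\qquad Q^{\{0\}}_{0,J}\ge0,\qquad Q^{\{0\}}_{j,J}=\nu\ \ (j<0),\qquad
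Q^{\{0\}}_{j,J}\ge-c\ \ (j>0).
\]

The second has $w=0$, $q=G_0\chi$ and $v=-G_1\chi$, where
$\chi=(1,2,\dots,p,\dots,2,1,0,\dots)$ for a fixed integer $p\ge2$. The sequence
$(1-\zeta)\chi$ consists of $p$ entries $1$ followed by $p$ entries $-1$. Its
autocorrelations satisfy $r_0=2p$, $r_{\pm1}=2p-3$ and $r_j\le r_1$ for $j\ne0$. At
$\rho=1$, summation by parts gives $\sum_kb_{j,k}=r_j+r_{j+1}$. The sequences $v$ and $q$
have fixed finite support and depend continuously on $\rho$. For small $\varepsilon$ we
therefore have $Q_*\ge4p-4$ and $Q_j\ge2$ for $j\notin\{0,-1\}$. Also $Q_0=0$, and
\eqref{eq:id} with $t=1$ and \eqref{eq:f2} give $Q_{-1}\ge-12p\varepsilon$.

Apply Lemma~\ref{lem:energy} to the first trajectory with $\sigma=\{0\}$ and to the second
with $\sigma=\emptyset$. Add the two inequalities with weights $1$ and
$\nu/(12p\varepsilon)$. For small $\varepsilon$, every $\lambda_{j,J}$ has a nonnegative
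coefficient in the sum. By \eqref{eq:lam},
\[
Z\ge\lambda_*\frac{\nu(4p-4)}{12p\varepsilon}
\ge\frac\nu3\Big(1-\frac1p\Big)\frac\varepsilon{m^2}.
\]
Letting $\kappa\to\infty$ and then $p\to\infty$ completes the proof of (a).

\paragraph{Part (b).}
Both tests in (b) contain a dissipation inequality with a Zames--Falb supply rate. On the
constant trajectory it implies \eqref{eq:lam}, where $\lambda_*$ is the sum of the
coefficients of the multiplier. Summed along a square summable trajectory with $w=1$, and
combined with the trace condition or with \eqref{eq:S}, it implies
\[
\lambda_*Q_*+\sum_j\lambda_jQ_j\le\gamma^2
\]
with $\lambda_j\ge0$. Take $e=G_0(1-a\zeta)\delta$ with $a=\rho^4/(6\varepsilon)$. The
nonzero entries of $v$ and $q$ are
\[
(v_0,v_1)=(a-\rho,\ a\rho),\qquad
(q_0,q_1,q_2)=\big(-a-\rho-\rho^2,\ \rho^3+a(\rho+\rho^2),\ -a\rho^3\big).
\]
Hence $Q_*=(1+o(1))a^2$ and
\[
Q_{-1}=\rho^2(1+\rho+\rho^2)+\rho^4a-(1-\rho^2)(1+\rho+\rho^2)a^2
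\ge\rho^4a-6\varepsilon a^2=0 .
\]
For $j\notin\{0,-1\}$, the only nonzero products $b_{j,k}$ are $v_1q_0$ and $v_0q_2$. Both
are negative for large $\kappa$, so $Q_j\ge0$ for all $j$. Therefore
\[
\gamma^2\ge\lambda_*Q_*\ge\frac{(1+o(1))a^2}{m^2\kappa}=\frac{1/36+o(1)}{m^2},
\]
which proves (b). \qed

\end{document}
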